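\documentclass[10pt]{article}

\usepackage{amsmath,amsfonts,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem*{rem}{Remark}

\newcommand{\bs}{\backslash}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\OO}{\mathcal O}
\newcommand{\HH}{\mathbf H_\C^2}
\newcommand{\Gam}{\Gamma}
\newcommand{\Lam}{\Lambda}
\newcommand{\lam}{\lambda}
\DeclareMathOperator{\U}{U}
\DeclareMathOperator{\PU}{PU}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\im}{Im}

\title{Volumes of Picard modular surfaces from a single cusp}
\author{Claude}
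\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give an elementary proof of Stover's theorem that the least volume of a
noncompact arithmetic complex hyperbolic $2$-orbifold is $\pi^2/27$, and that it
is attained by exactly two orbifolds, which are commensurable. One trace
computation bounds the volume of a cusp from below and singles out the field
$\Q(\sqrt{-3})$. A Euclidean algorithm then recovers the lattice from its cusp.
\end{abstract}


\section{Introduction}\label{intro}

The modular surface has the least area of any cusped orientable hyperbolic
$2$-orbifold. Its analogues in complex dimension two are the Picard modular
surfaces, the quotients of the complex hyperbolic plane by nonuniform arithmetic
lattices in $\PU(2,1)$. Stover found the smallest of these
\cite[Theorem 1.1]{Stover}. In this article we give a short proof of his theorem,
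in the following slightly stronger form. Volumes are taken in the metric of
holomorphic sectional curvature $-1$.

\begin{thm}\label{main}
Exactly two noncompact arithmetic complex hyperbolic $2$-orbifolds have volume
less than $1/2$. They are commensurable, and both have volume $\pi^2/27$. In
particular, they are the Picard modular surfaces of least volume.
\end{thm}

The count is the same up to isometry as up to holomorphic isometry.

The proof in \cite{Stover} runs through the maximal arithmetic lattices. It
describes them by Bruhat--Tits theory, and then applies Prasad's volume formula
\cite{Prasad}, the Borel--Prasad bound for the index of a principal arithmetic
lattice in its normalizer \cite{Borel--Prasad}, an analytic bound for class
numbers, and results of Prasad--Yeung \cite{Prasad--Yeung}. Emery and Stover
\cite{Emery--Stover} extended this method to $\PU(n,1)$. We need none of these
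tools, and we never pass to a maximal lattice. Apart from the standard
description of nonuniform arithmetic lattices and of $\HH$, we quote one fact:
Holzapfel's value for the volume of the Eisenstein--Picard surface.

After fixing coordinates in \S\ref{geometry} and describing cusp stabilizers in
\S\ref{arithmetic}, we compute in \S\ref{covolumes} the trace of a product of two
unipotent elements. Its imaginary part is an integral binary quadratic form on
the lattice of translations at the cusp, and the discriminant of this form
measures the volume of the cusp. This gives the following bound, which improves
the bound $|d_k|\pi^2/405$ obtained in \cite{Stover} for
$k\neq\Q(i),\Q(\sqrt{-3})$.

\begin{thm}\label{bound}
A Picard modular surface defined over the imaginary quadratic field $k$ of
discriminant $d_k$ has volume at least $|d_k|/(2|\OO_k^\times|)$.
\end{thm}

This is already at least $1/2$ unless $k=\Q(\sqrt{-3})$. In \S\ref{orbifolds} we
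show that a lattice of covolume less than $1/2$ is generated, after conjugation,
by one of two explicit sets of four matrices.

Bounding volume by means of a cusp is an old idea. See Meyerhoff
\cite{Meyerhoff} for hyperbolic $3$-space, and Hersonsky--Paulin
\cite{Hersonsky--Paulin} and Parker \cite{Parker} for complex hyperbolic space.
Parker's paper is the closest to this one. It proves the lower bound $1/4$
without assuming arithmeticity, and it contains both orbifolds of Theorem
\ref{main}. Traces of products with a vertical translation are familiar from
Shimizu's lemma; see also \cite{Memariansorkhabi}. Our reduction step is the
Euclidean algorithm of Allcock \cite{Allcock} and Falbel--Parker
\cite{Falbel--Parker}, and generators for the two groups are known from
\cite{Falbel--Parker} and \cite{Zhao}. Reading off group elements from the
largest horoballs is in the spirit of Adams \cite{Adams}. What we add is the
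divisibility in Proposition \ref{divisibility}, and the observation that it makes
the Euclidean algorithm available in an \emph{unknown} lattice of small covolume.


\section{Complex hyperbolic geometry}\label{geometry}

See \cite{Goldman} for background. Give $\C^3$, with standard basis
$e_1,e_2,e_3$, the Hermitian form
\[
\langle x,y\rangle=x_1\bar y_3+x_2\bar y_2+x_3\bar y_1 .
\]
The negative lines form $\HH$ and the null lines form its boundary. Set
$\infty=[e_1]$ and $o=[e_3]$. We write elements of $\PU(2,1)$ as matrices in
$\U(2,1)$. The \emph{translations}
\[
T(z,t)=\begin{pmatrix}1&-\bar z&-\frac12|z|^2+it\\0&1&z\\0&0&1\end{pmatrix},
\qquad z\in\C,\ t\in\R,
\]
fix $\infty$, act simply transitively on the rest of the boundary, and satisfy
\begin{equation}\label{law}
T(z,t)\,T(z',t')=T\big(z+z',\ t+t'+\im(z\overline{z'})\big).
\end{equation}
Those with $z=0$ are \emph{vertical}. Each element of $\PU(2,1)$ fixing $\infty$
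is uniquely a translation times $\diag(r,\eta,r^{-1})$, with $r>0$ and
$|\eta|=1$. Conjugation by this element multiplies the $z$-coordinate of every
translation by $r\eta$, which we call its \emph{multiplier}.

A point of $\HH$ is spanned by a unique vector $(-u-\frac12|z|^2+it,\ z,\ 1)$
with $u>0$. In these coordinates the volume element is
$2u^{-3}\,d^2z\,dt\,du$, where $d^2z$ is Euclidean area. For any negative vector
$x$, the height is $u(x)=-\langle x,x\rangle/(2|x_3|^2)$. For $g\in\PU(2,1)$ put
\[
c(g)=|\langle ge_1,e_1\rangle|=|(ge_1)_3| .
\]
Then $c(g^{-1})=c(g)$, and $c(g)=0$ exactly when $g$ fixes $\infty$. Elements
fixing $\infty$ with $r=1$ preserve $u$, and multiplying $g$ by one of them on
either side does not change $c(g)$. The next lemma is standard.

\begin{lem}\label{horoball}
If $c(g)\geq c>0$, then the horoball $B=\{u>1/c\}$ is disjoint from $gB$.
\end{lem}

\begin{proof}
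Multiplying $g$ on the left by a translation, we may assume $g\infty=o$. Then
$|(g^{-1}x)_3|=|\langle x,ge_1\rangle|=c(g)|x_1|$. A negative vector satisfies
$0<-\langle x,x\rangle\leq2|x_1x_3|$, so
\[
u(x)\,u(g^{-1}x)=\frac{\langle x,x\rangle^2}{4c(g)^2|x_1x_3|^2}\leq\frac1{c^2}.
\]
Hence $x$ and $g^{-1}x$ do not both lie in $B$.
\end{proof}


\section{Picard modular groups}\label{arithmetic}

\subsection{}

For an imaginary quadratic field $k\subset\C$ with ring of integers $\OO_k$, let
$\Gam_k$ be the image of $\U(2,1)\cap\GL_3(\OO_k)$ in $\PU(2,1)$. Say that
$\Gam<\PU(2,1)$ is \emph{defined over $k$} if $\Gam\cap\Gam_k$ has finite index
in both groups. This property is preserved under conjugation by any matrix in
$\GL_3(k)$ that is a scalar multiple of a unitary matrix.

The nonuniform arithmetic lattices in $\PU(2,1)$ are exactly the conjugates of
the groups defined over some $k$. Indeed, they come from Hermitian forms of
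signature $(2,1)$ on $k^3$ \cite[Theorem 2.3.1]{McReynolds}. Such a form is
isotropic, so it is equivalent to a rational multiple of ours.

For the rest of \S\ref{arithmetic} and \S\ref{covolumes}, let $\Gam$ be defined
over $k$. A \emph{unipotent element} of $\Gam$ is a unipotent matrix in $\U(2,1)$
whose class lies in $\Gam$.

\begin{lem}\label{integral}
Unipotent elements of $\Gam_k$ have entries in $\OO_k$. Unipotent elements of
$\Gam$ have entries in $k$, and a product of two of them has trace in $\OO_k$.
\end{lem}

\begin{proof}
Suppose $X\in\SU(2,1)$ represents an element of $\Gam_k$, so $X=\mu Y$ with
$Y\in\GL_3(\OO_k)$. Since $\mu^3\det Y=1$, the scalar $\mu$ is a root of unity,
and the entries and eigenvalues of $X$ are algebraic integers. If $X$ is
unipotent, then $\mu\tr Y=3$ shows that $\mu\in k$. This proves the first claim.

A unipotent element $X$ of $\Gam$ has a power $X^n$ in $\Gam_k$, and
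$X=\exp(\frac1n\log X^n)$. Both series are finite, so $X$ has entries in $k$. A
product of two such elements lies in $\SU(2,1)$ and has a power in $\Gam_k$. Its
eigenvalues are therefore algebraic integers, and its trace lies in $k$.
\end{proof}

\subsection{}\label{cusp}

Let $\Gam_\infty$ be the stabilizer of $\infty$ in $\Gam$, let $N$ be its
subgroup of translations, and let $\Lam$ be the group of $z$-coordinates of
elements of $N$. For $\Gam_k$ itself, $\Lam$ lies between $2\OO_k$ and $\OO_k$.
In general, then, $\Lam$ is a lattice in $\C$ contained in $k$. Let $A$ be the
area of $\C/\Lam$. The vertical translations in $N$ form a discrete group, which
is nontrivial because it contains the commutators. Let $T(0,\tau)$ generate it,
with $\tau>0$. A fundamental domain for $N$ in the coordinates $(z,t)$ has
measure $A\tau$.

The multiplier of an element of $\Gam_\infty$ maps $\Lam\subset k$ onto itself,
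so it is a unit of $\OO_k$. Thus $r=1$ throughout $\Gam_\infty$, and the
multiplier embeds $\Gam_\infty/N$ in $\OO_k^\times$. Put $m=[\Gam_\infty:N]$.


\section{Covolumes of Picard modular groups}\label{covolumes}

\subsection{}

The argument rests on the following proposition.

\begin{prop}\label{divisibility}
For every $g\in\Gam$,
\[
\tau^2c(g)^2\in\Z\qquad\text{and}\qquad 2A\tau\,c(g)^2\in d_k\Z .
\]
\end{prop}

\begin{proof}
Let $v=ge_1$, a null vector with $|v_3|=c(g)$. The unipotent element
$S=gT(0,\tau)g^{-1}$ is the map $x\mapsto x+i\tau\langle x,v\rangle v$. Hence
$\tr(XS)=\tr X+i\tau\langle Xv,v\rangle$ for any matrix $X$. For $X=T(z,t)$ this
reads
\begin{equation}\label{trace}
\tr\big(T(z,t)S\big)=3-\tau t\,c(g)^2-2\tau\im(zv_3\bar v_2)
-\tfrac i2\,\tau c(g)^2|z|^2 .
\end{equation}
By Lemma \ref{integral}, this number lies in $\OO_k$ whenever $T(z,t)\in N$.
Taking $(z,t)=(0,\tau)$ gives the first claim.

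The imaginary parts of elements of $\OO_k$ form the group
$\frac12|d_k|^{1/2}\,\Z$. So, with $\rho=\tau c(g)^2|d_k|^{-1/2}$, equation
\eqref{trace} shows that $\rho|z|^2\in\Z$ for all $z\in\Lam$. In particular
$\rho\in\Q$. Let $z_1,z_2$ be a basis of $\Lam$. The element
$\alpha=\rho z_1\bar z_2$ of $k$ has norm and trace
\[
\rho|z_1|^2\cdot\rho|z_2|^2\qquad\text{and}\qquad
\rho|z_1+z_2|^2-\rho|z_1|^2-\rho|z_2|^2 .
\]
Both are integers, so $\alpha\in\OO_k$. Therefore
$\rho A=|\im\alpha|\in\frac12|d_k|^{1/2}\,\Z$, which is the second claim.
\end{proof}

\subsection{}

A lattice cannot fix $\infty$, so Proposition \ref{divisibility} shows that
$c(g)$ takes a least positive value $c$ on $\Gam$. It also shows that
$2A\tau c^2=f|d_k|$ for a positive integer $f$. By Lemma \ref{horoball}, the
quotient of $\{u>1/c\}$ by $\Gam_\infty$ embeds in $\Gam\bs\HH$. Thus
\begin{equation}\label{volume}
\vol(\Gam\bs\HH)\ \geq\ \frac{A\tau}{m}\int_{1/c}^\infty\frac{2\,du}{u^3}
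\ =\ \frac{A\tau c^2}{m}\ =\ \frac{f|d_k|}{2m}.
\end{equation}
Since $m$ divides $|\OO_k^\times|$, this proves Theorem \ref{bound}.

\begin{cor}\label{small}
If $\vol(\Gam\bs\HH)<1/2$, then $k=\Q(\sqrt{-3})$, $m=6$, and $A\tau c^2=3/2$.
\end{cor}

\begin{proof}
By \eqref{volume}, $f|d_k|<m$. We have $|\OO_k^\times|\leq4\leq|d_k|$ unless
$d_k=-3$. In that case $3f<m$ and $m$ divides $6$, so $m=6$ and $f=1$.
\end{proof}


\section{Minimal volume orbifolds}\label{orbifolds}

\subsection{}

From now on $k=\Q(\sqrt{-3})$ and $\OO=\OO_k=\Z[\zeta]$, where
$\zeta=e^{\pi i/3}$. Put $\theta=i\sqrt3$, $\lam_1=1$, and $\lam_3=\theta$. For
$q\in\{1,3\}$, let $\Delta_q<\PU(2,1)$ be generated by
\[
R=\diag(1,\zeta,1),\quad P=T\big(1,\tfrac{\sqrt3}2\big),\quad
V_q=T\big(0,\tfrac{\sqrt3}q\big),\quad
W_q=\begin{pmatrix}0&0&\bar\lam_q^{-1}\\0&1&0\\\lam_q&0&0\end{pmatrix}.
\]

\begin{prop}\label{at most two}
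A nonuniform arithmetic lattice $\Gam<\PU(2,1)$ with $\vol(\Gam\bs\HH)<1/2$ is
conjugate to $\Delta_1$ or to $\Delta_3$.
\end{prop}

\begin{proof}
\emph{Normalization.} By Corollary \ref{small}, we may assume that $\Gam$ is
defined over $k$ and that $m=6$. Then $\zeta\Lam=\Lam$, so $\Lam$ is a fractional
ideal of the principal ideal domain $\OO$. After conjugating by
$\diag(a\bar a,a,1)$ for a suitable $a\in k^\times$, we have $\Lam=\OO$.

Choose $g\in\Gam$ with $c(g)=c$. The line $g\infty$ is the image of
$gT(0,\tau)g^{-1}-I$, so by Lemma \ref{integral} it is spanned by a vector in
$k^3$. After conjugating by a translation with entries in $k$, we have
$g\infty=o$. The group is still defined over $k$, and $\Lam$ is still $\OO$.

Now $A=\sqrt3/2$, so Corollary \ref{small} gives $\tau c^2=\sqrt3$. By
\eqref{law}, translations with $z=\zeta$ and $z=1$ have commutator $T(0,\sqrt3)$.
Hence there is a positive integer $q$ with
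\[
\tau=\sqrt3/q,\qquad c^2=q .
\]
Proposition \ref{divisibility} says that $\tau^2c^2=3/q$ is an integer, so
$q\in\{1,3\}$.

\medskip
\emph{The Euclidean algorithm.} We claim:
\begin{equation}\label{descent}
\text{if }h\in\Gam\smallsetminus\Gam_\infty,\text{ then }
c(g^{-1}Xh)<c(h)\text{ for some }X\in N.
\end{equation}
Let $v=he_1$. For $X\in N$ we can write $Xv=v_3(-\frac12|z|^2+it,\ z,\ 1)$. Every
complex number is within $1/\sqrt3$ of $\OO$, so we can choose $X$ with
$|z|^2\leq1/3$. Multiplying $X$ by a power of $V_q$, we can also arrange that
$|t|\leq\sqrt3/(2q)$. Since $ge_1$ is $e_3$ times a scalar of modulus $\sqrt q$,
\[
c(g^{-1}Xh)^2=|\langle Xv,ge_1\rangle|^2=q\,|(Xv)_1|^2
\leq\Big(\frac q{36}+\frac3{4q}\Big)c(h)^2 .
\]
The factor in parentheses is $7/9$ for $q=1$ and $1/3$ for $q=3$. This proves
\eqref{descent}.

Induction on the integer $\tau^2c(h)^2$ now shows that $\Gam_\infty$ and $g$
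generate $\Gam$. Moreover, if $c(h)=c$, then \eqref{descent} and the minimality
of $c$ force $g^{-1}Xh\in\Gam_\infty$. In other words:
\begin{equation}\label{transitive}
\text{if }h\in\Gam\text{ and }c(h)=c,\text{ then }Xh\infty=o
\text{ for some }X\in N.
\end{equation}

\medskip
\emph{The stabilizer of $\infty$.} Take $\gamma\in\Gam_\infty$ with multiplier
$\zeta$, and apply \eqref{transitive} to $h=\gamma g$. The resulting element
$X\gamma$ fixes both $\infty$ and $o$ and has multiplier $\zeta$, so it is $R$.

Choose $t$ with $T(1,t)\in N$. Conjugating by $R^{\pm1}$ and multiplying, we see
that $N$ also contains
\[
T(\zeta,t)\,T(\bar\zeta,t)=T\big(1,\ 2t+\tfrac{\sqrt3}2\big).
\]
Thus $t+\frac{\sqrt3}2\in\tau\Z$. Since $\sqrt3\in\tau\Z$, it follows that
$P\in N$. So $N$ is generated by $P$, $RPR^{-1}$ and $V_q$, and
$\Gam_\infty=\langle R,P,V_q\rangle$.

\medskip
\emph{The last generator.} Apply \eqref{transitive} to $h=g^{-1}$. The element
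$W=gX^{-1}$ exchanges $\infty$ and $o$, and $\Gam=\langle\Gam_\infty,W\rangle$.
Scaling its matrix, we have
\[
We_1=\lam e_3,\qquad We_2=e_2,\qquad We_3=\bar\lam^{-1}e_1,\qquad|\lam|^2=q .
\]
The unipotent element $WPW^{-1}$ has $(2,1)$-entry $\bar\lam$, so $\lam\in k$.
The element $W^2\in\Gam_\infty$ has multiplier $\bar\lam/\lam$, which is
therefore a unit. Hence $\lam^2=q\lam/\bar\lam$ is an algebraic integer, and
$\lam$ is an element of $\OO$ of norm $q$. This means that $\lam=\zeta^j\lam_q$
for some $j$. Then $WR^j=\zeta^jW_q$, and so $\Gam=\Delta_q$.
\end{proof}

\subsection{}

It remains to exhibit two distinct orbifolds of volume $\pi^2/27$. For
$q\in\{1,3\}$, let
\[
L_q=\lam_q^{-1}\OO e_1\oplus\OO e_2\oplus\OO e_3 ,
\]
let $U_q$ be the stabilizer of $L_q$ in $\U(2,1)$, and let $G_q$ be its image in
$\PU(2,1)$. By inspection, $U_q$ contains $P$, $V_q$ and $W_q$. The group
$G_1=\Gam_k$ is the Eisenstein--Picard modular group, and $G_3$ is its sister.

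\begin{thm}[Holzapfel \cite{Holzapfel86,Holzapfel98}; see also \cite{Parker}]
\label{holzapfel}
The orbifold $G_1\bs\HH$ has Euler characteristic $1/72$. Equivalently, by the
Chern--Gauss--Bonnet formula $\vol=\frac{8\pi^2}3\chi$, its volume is $\pi^2/27$.
\end{thm}

This value can be read off from Picard's uniformization \cite{Holzapfel86}, with
no general volume formula. The subgroup of level $\theta$ has index $24$ in
$G_1$. Its quotient is $\mathbb P^2$ minus four points in general position, with
weight $3$ on the six lines joining them, and this orbifold has Euler
characteristic $2-\frac63+\frac39=\frac13$.

The first assertion of the next proposition is known (see the appendix of
\cite{Stover}). We prove both assertions directly.

\begin{prop}\label{at least two}
The groups $G_1$ and $G_3$ have a common subgroup of index four in each. The
orbifolds $G_1\bs\HH$ and $G_3\bs\HH$ are not isometric.
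\end{prop}

\begin{proof}
Complex conjugation is trivial on $\OO/\theta\OO=\F_3$, so the Hermitian form
induces the quadratic form $2x_1x_3+x_2^2$ on $L_1/\theta L_1=\F_3^3$. An element
of $U_1$ preserves $L_3$ exactly when it preserves $\theta L_3/\theta L_1$, which
is the isotropic line $[e_1]$. There are four isotropic lines: $[e_1]$, $[e_3]$
and $[1:\pm1:1]$. The last three are permuted cyclically by $P$, and $W_1$
exchanges the first two. Thus $[U_1:U_1\cap U_3]=4$.

The group $U_3$ preserves the dual lattice
$L_3'=\OO e_1\oplus\OO e_2\oplus\theta\OO e_3$ of $L_3$. So it acts on
$L_3/L_3'=\F_3^2$, which has basis $\theta^{-1}e_1,e_3$. An element of $U_3$
preserves $L_1$ exactly when it preserves $L_1/L_3'$, which is the line $[e_3]$.
Of the four lines in this plane, $V_3$ permutes cyclically the three other than
$[\theta^{-1}e_1]$, and $W_3$ sends $[e_3]$ to $[\theta^{-1}e_1]$. Thus
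$[U_3:U_1\cap U_3]=4$. The scalars in both $U_1$ and $U_3$ are $\OO^\times$, so
the first assertion follows.

The isometry group of $\HH$ is generated by $\PU(2,1)$ and complex conjugation,
and the latter normalizes $G_1$. It therefore suffices to show that $G_1$ and
$G_3$ are not conjugate in $\PU(2,1)$. Call a unipotent element $S$ a
\emph{transvection} if $S-I$ has rank one. A transvection in $G_1$ has entries in
$\OO$, by Lemma \ref{integral}. Since $S^{-1}=2I-S$, the form
$\langle(S-I)x,y\rangle$ is skew-Hermitian. Modulo $\theta$ it is alternating of
rank at most one, hence zero, and so $S\equiv I\pmod\theta$. A product of two
transvections in $G_1$ therefore has trace divisible by $\theta$. But by
\eqref{trace}, the product of the transvections $V_3$ and $W_3V_3W_3^{-1}$ in
$G_3$ has trace $3-\frac13\cdot3=2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Theorem \ref{holzapfel} and Proposition \ref{at least two}, $G_1\bs\HH$ and
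$G_3\bs\HH$ are commensurable, nonisometric Picard modular surfaces of volume
$\pi^2/27<1/2$. By Proposition \ref{at most two}, there are at most two conjugacy
classes of nonuniform arithmetic lattices in $\PU(2,1)$ of covolume less than
$1/2$. They are therefore the classes of $G_1$ and $G_3$.
\end{proof}

\begin{rem}
Lemma \ref{integral} depends on arithmeticity, so the argument does not settle
the conjecture that these two orbifolds are the smallest among all cusped complex
hyperbolic $2$-orbifolds. We also have not treated the separate result
\cite[Theorem 1.2]{Stover} on manifolds of Euler characteristic one.
\end{rem}


\end{document}
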